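\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\sP}{\mathscr P}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\tL}{\tilde L}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\les}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{\bf Optimal Entropy-Cost Inequalities for Singular Density Dependent SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study SDEs on $\R^d$ whose drift $b_t(x,\rho(x),\rho)$ is singular in $(t,x)$ and Lipschitz in the density $\rho$ of the solution, with a Lipschitz constant of order $t^\tau$. We find the exact range of $\tau$ in which the entropy-cost inequality holds for this class. For arbitrary initial distributions the range is $\tau>\frac{d-1}2$. For initial densities bounded in the uniformly local $L^p$-norm, $p>1$, it is $\tau>\frac d4(1+\frac1p)-\frac12$ in general, and $\tau\ge\frac d{2p}-\frac12$ when the drift depends on $\rho(x)$ only. In the same ranges we bound the R\'enyi entropy of every order. The main tool is a Harnack inequality for two diffusions with different drifts and a common H\"older continuous diffusion matrix.
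\end{abstract}

\noindent Keywords: Density dependent SDEs, entropy-cost inequality, R\'enyi entropy, Harnack inequality, critical exponent.

\section{Introduction}

Write $\sP$ for the probability measures on $\R^d$, and $\mathscr D$ for the probability densities with the $L^1$-topology. An absolutely continuous measure is identified with its density, and $\ell_\xi$ is the density of a random variable $\xi$. For a fixed $T\in(0,\infty)$ we study the equation
\begin{equation}\label{E0}
\dd X_t=b_t(X_t,\ell_{X_t}(X_t),\ell_{X_t})\,\dd t+\sigma_t(X_t)\,\dd W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion, and $b:(0,T]\times\R^d\times[0,\infty)\times\mathscr D\to\R^d$ and $\sigma:(0,T]\times\R^d\to\R^{d\otimes m}$ are measurable. We call $b$ \emph{local} if $b_t(x,r,\rho)$ does not depend on $\rho$.

Equation \eqref{E0} is a McKean--Vlasov equation with a Dirac mass as interaction kernel. For its well-posedness see \cite{BR1,BR2,HRZ,W23}. Our concern is how the law $P_t^*\mu$ of $X_t$ depends on the initial law $\mu$, and in particular the entropy-cost (or log-Harnack) inequality
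\begin{equation}\label{EC}
\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\,\W_2(\mu,\nu)^2,\qquad t\in(0,T].
\end{equation}
As usual, $\W_q$ is the $q$-Wasserstein distance, and the relative and R\'enyi entropies are
\[
\Ent(\mu|\nu)=\int\log\frac{\dd\mu}{\dd\nu}\,\dd\mu,\qquad
\Ent_\alpha(\mu|\nu)=\frac1\alpha\log\int\Big(\frac{\dd\mu}{\dd\nu}\Big)^\alpha\dd\mu,\quad\alpha>0.
\]
Both are infinite unless $\mu\ll\nu$. See \cite{W13} for applications of \eqref{EC}, and \cite{HRW25} for locally integrable interaction kernels.

Singularities are measured by the uniformly local norms
\[
\|f\|_{\tL^p}=\sup_{z\in\R^d}\|1_{B(z,1)}f\|_p,\qquad
\|f\|_{\tL^p_q(T)}=\sup_{z\in\R^d}\big\|\,t\mapsto\|1_{B(z,1)}f_t\|_p\,\big\|_{L^q(0,T)}.
\]
For a measure $w$ we put $\|w\|_{\tL^1}=\sup_z|w|(B(z,1))$. Let $\tilde\sP_p=\{\mu\in\sP:\|\mu\|_{\tL^p}<\infty\}$, so that $\tilde\sP_1=\sP$, and let $\mathscr K=\{(p,q)\in(2,\infty]^2:\frac dp+\frac2q<1\}$.

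\begin{defn}
(1) A weak solution of \eqref{E0} with initial law $\mu$ is a continuous adapted process $X$, together with a Brownian motion on the same filtered space, such that $X_0$ has law $\mu$, $\ell_{X_t}$ exists for $t>0$, the drift is a.s.\ integrable on $[0,T]$, and \eqref{E0} holds. The equation is \emph{weakly well-posed} for $\mu$ if such an $X$ exists and its law is unique.

(2) Let $p\in[1,\infty]$. We say that $({\rm EC})_p$ holds if for every $N>0$ there is $c>0$ such that \eqref{EC} is true whenever $\|\mu\|_{\tL^p}\vee\|\nu\|_{\tL^p}\le N$. Thus $({\rm EC})_1$ means \eqref{EC} for all $\mu,\nu\in\sP$ with one constant.
\end{defn}

Entropy estimates for \eqref{E0} were first given by Wang, Wen and Yang \cite{WWY}. They assume that for some $\tau\ge0$ and $k$,
\begin{equation}\label{Lip}
|b_t(x,r,\rho)-b_t(x,r',\rho')|\le Kt^\tau\big(|r-r'|+t^{-\frac d{2k}}\|\rho-\rho'\|_{\tL^k}\big).
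\end{equation}
Their Theorem 3.1 gives $({\rm EC})_p$ when $\tau>\frac d4(1+\frac1p)$, under further restrictions which include $k>d$ and $p>\frac{dk}{d+k}$. The constant is independent of the initial laws when $d=1$ and $\tau>\frac12$. For $\tau=0$ their bound has an extra term $\|\mu-\nu\|_{\tL^p}^2$. For additive noise and local drifts, Huang, Ren and Wang \cite[Section 2.2]{HRW26} obtain $({\rm EC})_1$ when $\tau>d-\frac12$. Their drifts may also grow linearly in the density, which we do not allow.

We determine the exact range of $\tau\ge0$. Let $1\le p\le k$. Then $({\rm EC})_p$ holds for all equations satisfying assumption {\bf(A)} below \emph{if and only if} $\tau$ is as follows.
\begin{center}\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cc}
&$p=1$&$1<p\le\infty$\\\hline
general drifts&$\tau>\frac{d-1}2$&$\tau>\frac d4\big(1+\frac1p\big)-\frac12$\\
local drifts&$\tau>\frac{d-1}2$&$\tau\ge\frac d{2p}-\frac12$
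\end{tabular}
\end{center}
For local drifts and $p>1$ the critical exponent is included, and only one of $\mu,\nu$ has to lie in $\tilde\sP_p$. In particular, a local drift needs no decay in time if $\nu\in\tilde\sP_d$ and $d\ge2$, or if $\nu\in\tilde\sP_p$ with $p>1$ and $d=1$.

One source of the gain is that Girsanov's theorem measures the difference of two drifts in $L^2(\dd s)$. We measure it in $L^1((t-s)^{-1/2}\dd s)$, which allows a singularity at $s=0$ stronger by a factor $s^{-1/2}$. The critical local case also needs a pointwise bound for the difference of two densities.

Section 2 treats well-posedness and continuity in the initial law. Sections 3 and 4 contain the relative and R\'enyi entropy estimates, and Section 5 the counterexamples. The Harnack inequality used in Sections 3 and 4 is proved in Section 6, from Lemma \ref{L1} alone.

\section{Well-posedness and continuity in the initial law}

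Let $a=\sigma\sigma^*$ and $b_t(x,r,\rho)=b_t^{(1)}(x)+b_t^{(0)}(x,r,\rho)$. Let $\psi_t$ be the flow of $b^{(1)}$, that is, $\partial_t\psi_t=b_t^{(1)}\circ\psi_t$ and $\psi_0={\rm id}$.

\begin{enumerate}
\item[{\bf(A)}] \emph{Condition \eqref{Lip} holds for some $K>0$, $\tau\ge0$ and $k\in[1,\infty]$. There are $K_0>0$ and $\varepsilon_0\in(0,1)$ such that
\[
\|a\|_\infty+\|a^{-1}\|_\infty+|b^{(1)}_t(0)|+\|\nabla b_t^{(1)}\|_\infty\le K_0,\qquad\|a_t(x)-a_t(y)\|\le K_0|x-y|^{\varepsilon_0}.
\]
There are $(p_i,q_i)\in\mathscr K$ and $f^{(i)}\ge0$, $1\le i\le l$, such that}
\[
|b_t^{(0)}(x,r,\rho)|\le F_t(x):=\sum_{i=1}^lf^{(i)}_t(x),\qquad\big(f_t^{(i)}\circ\psi_t\big)_{t\le T}\in\tL^{p_i}_{q_i}(T).
\]
\end{enumerate}

\begin{rem}
Unlike \cite{WWY}, we assume neither $k>d$ nor differentiability of $a$, and accordingly we work with weak solutions. They are strong whenever the equation with frozen density has pathwise uniqueness.

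We also take the norm of $f^{(i)}$ along the flow. Our condition reduces to $f^{(i)}\in\tL^{p_i}_{q_i}(T)$, as in \cite{WWY}, if $b^{(1)}$ is bounded. For any $b^{(1)}$ it holds if $f^{(i)}\in L^{q_i}(0,T;\tL^{p_i})$. When $b^{(1)}$ is unbounded, fixed balls do not give Khasminskii's estimate uniformly in the starting point. Indeed, let $\dd X_t=X_t\dd t+\dd W_t$ on $\R$, $2<q<\infty$, and $f_t(x)=\sum_nx_n^{1/q}1_{\{|x-\e^tx_n|\le1\}}$ with $x_n\to\infty$ fast. Then $f\in\tL^\infty_q(T)$, but $\E^{x_n}\int_0^Tf_t(X_t)^2\dd t\to\infty$.
\end{rem}

\begin{thm}\label{T1} Assume {\bf(A)} and let $1\le p\le k$.
\begin{enumerate}
\item[$(1)$] If $\tau>\frac d{2p}-\frac12$, then \eqref{E0} is weakly well-posed for every $\mu\in\tilde\sP_p$. If $b$ is local, it is weakly well-posed for every $\mu\in\sP$ and every $\tau\ge 0$.
\item[$(2)$] Let $q\in[1,\infty)$ and suppose that
\begin{equation}\label{theta}
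\theta:=\tau+\frac12-\frac d{2\bar p}>0,\qquad\text{where }\ \frac1{\bar p}:=\frac1q+\frac{q-1}{pq}.
\end{equation}
For every $N>0$ there is $c>0$ such that, if $\|\mu\|_{\tL^p}\vee\|\nu\|_{\tL^p}\le N$, then
\[
\|P_t^*\mu-P_t^*\nu\|_{\tL^j}\le c\,t^{-\frac12-\frac d2(\frac1{\bar p}-\frac1j)}\,\W_q(\mu,\nu),\qquad t\in(0,T],\ j\in[\bar p,\infty].
\]
\end{enumerate}
\end{thm}

We write $f\les g$ if $f\le Cg$ with $C$ depending only on $d$, $T$, the data in {\bf(A)}, the exponents under consideration and, where it occurs, $N$.

From now on we use moving coordinates. A function $f$ at time $t$ is identified with $f\circ\psi_t$, and the law of $X_t$ with that of $\psi_t^{-1}(X_t)$. The symbol $D$ denotes the gradient in the original coordinates, so $D=\nabla$ at time $0$. The maps $\psi_t$ are uniformly bi-Lipschitz. Hence this convention changes $K$ and the $\tL^j$-norms by bounded factors. It does not affect entropies, initial laws or locality.

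The Gaussian kernels $\Gamma_v(x)=(\pi v)^{-d/2}\e^{-|x|^2/v}$ satisfy
\begin{equation}\label{G1}
\Gamma_v*\Gamma_{v'}=\Gamma_{v+v'},\quad\Gamma_v\le(v'/v)^{\frac d2}\Gamma_{v'}\ \ (v\le v'),\quad\Gamma_v(x+z)\le2^{\frac d2}\e^{\frac{|z|^2}v}\Gamma_{2v}(x).
\end{equation}
For fixed $v>0$, Young's inequality on unit cubes gives
\begin{equation}\label{G2}
\|\Gamma_{vt}*w\|_{\tL^{j'}}\les t^{-\frac d2(\frac1j-\frac1{j'})}\|w\|_{\tL^j},\qquad1\le j\le j'\le\infty,\ t\le T.
\end{equation}
Fix $\beta\in(2,\infty)$ with $\beta\le\min_ip_i$, and put
\[
\av f_v:=(\Gamma_v*|f|^\beta)^{1/\beta},\qquad\delta:=\min_i\Big(\frac12-\frac d{2p_i}-\frac1{q_i}\Big)>0.
\]
H\"older's inequality on unit cubes gives $\av{F_r}_{vs}(x)\les\sum_is^{-d/(2p_i)}\phi_i(r,x)$. Here $\phi_i(r,x)=\sum_{z\in\mathbb Z^d}\e^{-|z|}\|1_{B(x+z,d)}f_r^{(i)}\|_{p_i}$, which is bounded in $L^{q_i}(\dd r)$ uniformly in $x$. H\"older's inequality in time then yields, uniformly in space and for $0\le s<t\le T$,
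\begin{align}
&\int_s^t(r-s)^{-\vartheta}(t-r)^{-\frac12}\av{F_r}_{v(r-s)}\,\dd r\les(t-s)^{\delta-\vartheta},\qquad0\le\vartheta<\tfrac12+\delta,\label{K1}\\
&\int_s^t(r-s)^{-\vartheta}(t-r)^{-\frac12}\av{F_r}_{v(t-r)}\,\dd r\les(t-s)^{\delta-\vartheta},\qquad0\le\vartheta\le\tfrac12,\label{K2}\\
&\int_s^t\av{F_r}_{v(r-s)}^2\,\dd r\les(t-s)^{2\delta}.\label{K3}
\end{align}

Let $\sZ$ be the set of measurable vector fields $Z$ with $|Z|\le F$. For $Z\in\sZ$ consider the linear equation
\begin{equation}\label{EZ}
\dd X_t=(b^{(1)}_t+Z_t)(X_t)\,\dd t+\sigma_t(X_t)\,\dd W_t.
\end{equation}
The next lemma follows by the perturbation method of \cite{Z97,CHXZ}. We include the proof because $b^{(1)}$ is unbounded.

\begin{lem}\label{L1}
For $Z\in\sZ$, equation \eqref{EZ} is weakly well-posed and has a transition density $G^Z_{s,t}(x,y)$, which is $C^1$ in the original variable $x$. There is $\kappa\ge1$ such that, uniformly in $Z,Z'\in\sZ$ and $0\le s<t\le T$,
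\begin{gather}
\Gamma_{(t-s)/\kappa}(x-y)\les G^Z_{s,t}(x,y),\qquad\big(G^Z_{s,t}+\sqrt{t-s}\,|DG^Z_{s,t}|\big)(x,y)\les\Gamma_{\kappa(t-s)}(x-y),\label{HK}\\
(G^Z_{s,t}-G^{Z'}_{s,t})(x,y)=\int_s^t\!\!\int G^Z_{s,r}(x,z)\,(Z_r-Z'_r)(z)\cdot DG^{Z'}_{r,t}(z,y)\,\dd z\,\dd r.\label{Duh}
\end{gather}
Moreover, for every $n>1$ the associated semigroups satisfy
\begin{equation}\label{Gir}
P^Z_{s,t}|f|\les(P^{Z'}_{s,t}|f|^n)^{1/n}.
\end{equation}
\end{lem}

\begin{proof}
For $Z=0$ we use \cite[Theorem 1.2 and Remark 1.3]{MPZ}. For H\"older, uniformly elliptic $a$ and a Lipschitz drift, it gives two-sided Gaussian bounds along the flow, and Gaussian upper bounds for the first two derivatives in $x$. Thus $G^0$ is $C^2$ in $x$ and satisfies \eqref{HK} with some constant $\kappa_0$ in place of $\kappa$.

(a) Let $H^0=G^0$ and $H^{n+1}_{s,t}(x,y)=\int_s^t\int H^n_{s,r}(x,z)Z_r(z)\cdot DG^0_{r,t}(z,y)\,\dd z\,\dd r$. For $s<r<t$ we have
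\[
\frac{\Gamma_{2\kappa_0(r-s)}(x-z)\,\Gamma_{\kappa_0(t-r)}(z-y)}{\Gamma_{2\kappa_0(t-s)}(x-y)}\les\Gamma_{6\kappa_0(r-s)}(x-z)+\Gamma_{2\kappa_0(t-r)}(z-y).
\]
To see this, factor out the first Gaussian on the right if $r\le\frac{s+t}2$ and the second otherwise, and use $\frac{|x-z|^2}v+\frac{|z-y|^2}{v'}\ge\frac{|x-y|^2}{v+v'}$. By \eqref{K1}, \eqref{K2} and induction,
\[
|D^iH^n_{s,t}(x,y)|\le C\big(C(t-s)^\delta\big)^n(t-s)^{-\frac i2}\,\Gamma_{2\kappa_0(t-s)}(x-y),\qquad i=0,1.
\]
So $G^Z:=\sum_nH^n$ converges for $t-s\le t_0$, with $t_0$ small. It is $C^1$ in $x$ and satisfies the upper bound in \eqref{HK}. For smaller $t_0$ it also satisfies $G^Z_{s,t}(x,y)\gtrsim(t-s)^{-d/2}$ when $|x-y|^2\le t-s$. The estimates hold with absolute values inside the integrals, so telescoping the series for $Z$ and $Z'$ gives \eqref{Duh}.

(b) For a finite signed measure $m_s$ consider, on $(s,s+t_0]$, the equation
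\begin{equation}\label{mild}
m_t=\int m_s(\dd x)G^0_{s,t}(x,\cdot)+\int_s^t\!\!\int m_r(\dd z)\,Z_r(z)\cdot DG^0_{r,t}(z,\cdot)\,\dd r.
\end{equation}
Put $\|m\|_Z=\int_s^{s+t_0}|m_r|(|Z_r|)\,\dd r$. By \eqref{K1}, the last term in \eqref{mild} has norm at most $\frac12\|m\|_Z$ if $t_0$ is small. Hence $\int m_s(\dd x)G^Z_{s,t}(x,\cdot)$ is the only solution of finite norm.

Let $X$ be a weak solution of \eqref{EZ} from time $s$. Apply It\^o's formula to $P^0_{r,t}f(X_r)$ with $f\ge0$, stopping when $|X_r|+\int_s^r|Z_u(X_u)|\dd u$ reaches $n$. The marginals of the process killed at this time satisfy \eqref{mild} as an inequality, with absolute values in the last term. Their norms are therefore bounded in $n$. Letting $n\to\infty$, we find that the marginals of $X$ have finite norm and solve \eqref{mild}. Thus the marginals are unique for every starting time and law, which gives weak uniqueness and the Markov property. Existence follows from Girsanov's theorem, \eqref{K3} and Khasminskii's lemma.

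(c) The Chapman--Kolmogorov equation extends the upper bounds and \eqref{Duh} to all $s<t$. The usual chaining argument turns the near-diagonal lower bound into the one in \eqref{HK}. Finally, by \eqref{HK}, \eqref{K3} and Khasminskii's lemma, $\int_s^tF_r(X_r)^2\dd r$ has all exponential moments, uniformly in the drift and the starting point. So the Girsanov density between the equations for $Z$ and $Z'$ is bounded in every $L^j$, $j<\infty$. This gives \eqref{Gir}.
\end{proof}

We abbreviate $G_t^Z=G^Z_{0,t}$ and $P_t^Z=P^Z_{0,t}$. By \eqref{G1}, \eqref{HK} and \eqref{Duh},
\begin{align}
|G_t^Z(x,y)-G_t^Z(x',y)|&\les\Big(1\wedge\frac{|x-x'|}{\sqrt t}\Big)\big\{\Gamma_{2\kappa t}(x-y)+\Gamma_{2\kappa t}(x'-y)\big\},\label{Dx}\\
|G_t^Z-G_t^{Z'}|(x,y)&\les\Gamma_{\kappa t}(x-y)\int_0^t(t-s)^{-\frac12}\|Z_s-Z'_s\|_\infty\,\dd s.\label{DZ}
\end{align}
For a measurable family $\gamma=(\gamma_t)$ in $\mathscr D$ let $Z^\gamma_t(x)=b_t^{(0)}(x,\gamma_t(x),\gamma_t)$. By \eqref{Lip} and \eqref{G2}, for $1\le j\le k$,
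\begin{equation}\label{LZ}
|\gamma_s-\gamma'_s|\le\Gamma_{2\kappa s}*w\quad\Longrightarrow\quad\|Z_s^\gamma-Z_s^{\gamma'}\|_\infty\les s^{\tau-\frac d{2j}}\|w\|_{\tL^j}.
\end{equation}
For any $\theta>0$ and $\theta_0=\theta\wedge\frac14$, the bound $\e^{-u}\le u^{-\theta_0}$ gives
\begin{equation}\label{Beta}
\sqrt t\int_0^t(t-s)^{-\frac12}s^{\theta-1}\e^{-\lambda(t-s)}\,\dd s\les\lambda^{-\theta_0},\qquad t\le T,\ \lambda>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Let $(\Phi\gamma)_t=\int\mu(\dd x)G_t^{Z^\gamma}(x,\cdot)$. By Lemma \ref{L1} it suffices to show that $\Phi$ has a unique fixed point. For a suitable $C$, the range of $\Phi$ lies in the set of families with $\gamma_t\le C\,\Gamma_{\kappa t}*\mu$. This set is complete for the metric
\[
d_\lambda(\gamma,\gamma')=\sup_{t\in(0,T]}\e^{-\lambda t}\Big\|\frac{\gamma_t-\gamma_t'}{\Gamma_{\kappa t}*\mu}\Big\|_\infty.
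\]
Suppose $\tau>\frac d{2p}-\frac12$. Use \eqref{DZ}, \eqref{LZ} with $j=p$, and \eqref{Beta} with $\tau+\frac12-\frac d{2p}$ in place of $\theta$. We get $d_\lambda(\Phi\gamma,\Phi\gamma')\les\lambda^{-\theta_0}\|\mu\|_{\tL^p}\,d_\lambda(\gamma,\gamma')$, so $\Phi$ is a contraction for large $\lambda$.

Now let $b$ be local and $\mu\in\sP$. We use the classical $L^1$-contraction, cf.\ \cite{BR1,BR2}. Let $\rho,\eta$ be the marginals of two processes with initial law $\mu$. Assume that they solve \eqref{EZ} with drifts in $\sZ$, and that these drifts equal $Z^\rho,Z^\eta$ after a time $s>0$. On $[s,T]$ put $\tilde Z=(\rho Z^\rho-\eta Z^\eta)/(\rho-\eta)$, with $0/0=0$. Then $|\tilde Z|\le F+C\eta\le F+C_s$, and $\rho-\eta$ solves \eqref{mild} with drift $\tilde Z$. By step (b) above, with majorant $F+C_s$, it evolves by the Markov kernel $G^{\tilde Z}$. Also $\|G^Z_r(x,\cdot)-G^0_r(x,\cdot)\|_1\les r^\delta$ for $Z\in\sZ$, by \eqref{Duh} and \eqref{K1}. Hence
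\begin{equation}\label{L1c}
\sup_{t\le T}\|\rho_t-\eta_t\|_1\le\sup_{r\le s}\|\rho_r-\eta_r\|_1\les s^\delta.
\end{equation}
Letting $s\to0$ proves uniqueness.

For existence, note that $1_{\{t>1/n\}}b^{(0)}$ satisfies \eqref{Lip} with an arbitrarily large exponent $\tau$. By the first part, the corresponding equation has a solution, with marginals $\rho^n$. By \eqref{L1c}, $\rho^n_t$ converges in $L^1$ to some $\rho_t$, uniformly in $t$. By \eqref{Duh},
\[
\|\rho_t^n-(\Phi\rho)_t\|_1\les\int_0^t(t-s)^{-\frac12}\int(\Gamma_{\kappa s}*\mu)\,\big|1_{\{s>1/n\}}Z_s^{\rho^n}-Z_s^\rho\big|\,\dd z\,\dd s.
\]
This tends to $0$ by \eqref{Lip}, \eqref{K1} and dominated convergence. So $\rho=\Phi\rho$.

(2) Since $\bar p\le p$, part (1) applies. Here and in Sections 3 and 4 we write
\[
\rho_t=P_t^*\mu,\quad\eta_t=P_t^*\nu,\quad u_t=\rho_t-\eta_t,\quad Z=Z^\rho,\quad Z'=Z^\eta.
\]
For any coupling $\pi(\dd x,\dd x')$ of $\mu$ and $\nu$,
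\begin{equation}\label{dec}
u_t=\int\big\{G_t^Z(x,\cdot)-G^Z_t(x',\cdot)\big\}\,\dd\pi+\int\big\{G_t^Z-G_t^{Z'}\big\}(x',\cdot)\,\nu(\dd x').
\end{equation}
Take $\pi$ optimal for $\W_q=\W_q(\mu,\nu)$, and define a measure $w$ by $w(f)=\int|x-x'|\{f(x)+f(x')\}\dd\pi$. If $f$ is supported in a unit ball, two applications of H\"older's inequality give $w(|f|)\les\W_q\|f\|_{\bar p/(\bar p-1)}$. So $\|w\|_{\tL^{\bar p}}\les\W_q$. Put $H(s)=\|Z_s-Z_s'\|_\infty$. By \eqref{Dx} and \eqref{DZ},
\begin{equation}\label{pt}
|u_t|\les t^{-\frac12}\,\Gamma_{2\kappa t}*w+(\Gamma_{\kappa t}*\nu)\int_0^t(t-s)^{-\frac12}H(s)\,\dd s.
\end{equation}
Then \eqref{LZ} with $j=\bar p$ gives
\[
t^{1-\theta}H(t)\les\W_q+\sqrt t\int_0^t(t-s)^{-\frac12}H(s)\,\dd s.
\]
By \eqref{HK} and \eqref{LZ}, $H(t)\les t^{\theta-1/2}$, so $H_\lambda:=\sup_t\e^{-\lambda t}t^{1-\theta}H(t)$ is finite. By \eqref{Beta}, $H_\lambda\les\W_q+\lambda^{-\theta_0}H_\lambda$. Choosing $\lambda$ large we obtain
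\begin{equation}\label{H}
\|Z_t-Z'_t\|_\infty\les t^{\theta-1}\,\W_q(\mu,\nu).
\end{equation}
Insert this into \eqref{pt} and apply \eqref{G2}.
\end{proof}

\section{Estimates on the relative entropy}

\begin{thm}\label{T2} Assume {\bf(A)} and let $N>0$.
\begin{enumerate}
\item[$(1)$] Let $1\le p\le k$ and $q\in[1,\infty)$ satisfy \eqref{theta}. There is $c>0$ such that, if $\|\mu\|_{\tL^p}\vee\|\nu\|_{\tL^p}\le N$, then
\[
\Ent(P_t^*\mu|P_t^*\nu)\le\frac ct\,\W_2(\mu,\nu)^2+c\,t^{2\theta-1}\,\W_q(\mu,\nu)^2,\qquad t\in(0,T].
\]
In particular, $({\rm EC})_p$ holds if $\tau>\frac d4(1+\frac1p)-\frac12$. If $\tau>\frac{d-1}2$, then \eqref{EC} holds for all $\mu,\nu\in\sP$ with one constant.
\item[$(2)$] Let $b$ be local, $p\in(1,\infty]$ and $\tau\ge\frac d{2p}-\frac12$. There is $c>0$ such that \eqref{EC} holds for all $\mu,\nu\in\sP$ with $\|\mu\|_{\tL^p}\wedge\|\nu\|_{\tL^p}\le N$.
\end{enumerate}
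\end{thm}

The difference of two drifts $Z,Z'\in\sZ$ enters through the function
\begin{equation}\label{Delta}
\Delta_t(x):=\int_0^t(t-s)^{-\frac12}\av{Z_s-Z'_s}_{\kappa s}(x)\,\dd s.
\end{equation}
The main step for part (2) is the following estimate.

\begin{lem}\label{L2}
In the setting of Theorem {\rm\ref{T2}(2)}, let $\|\nu\|_{\tL^p}\le N$ and $\mu\in\sP$. Then, for $Z=Z^\rho$ and $Z'=Z^\eta$, we have $\nu(\Delta_t^2)\les t^{-1}\W_2(\mu,\nu)^2$.
\end{lem}

\begin{proof}
We may assume $p<\infty$, since $p=\infty$ can be replaced by $2d$. Put $\zeta=\frac d{2p}$. Then
\begin{equation}\label{loc}
|Z_s-Z_s'|\les F_s\wedge\big(s^{\zeta-\frac12}|u_s|\big),\qquad\|\Gamma_{vs}*\nu\|_\infty\les s^{-\zeta}\quad\text{for fixed }v.
\end{equation}
Let $\pi$ be optimal for $\W_2=\W_2(\mu,\nu)$ and write $R=|x-x'|$. By \eqref{Duh} with $Z,Z'$ exchanged, the last term of \eqref{dec} equals $\int_0^t\int\eta_s(z)(Z_s-Z_s')(z)\cdot DG^Z_{s,t}(z,\cdot)\,\dd z\,\dd s$. So for some constant $C_0$,
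\begin{equation}\label{Volt}
|u_t|\le C_0\int\Big(1\wedge\frac R{\sqrt t}\Big)\big\{\Gamma_{2\kappa t}(x-\cdot)+\Gamma_{2\kappa t}(x'-\cdot)\big\}\,\dd\pi+(\mathcal T|u|)_t,
\end{equation}
where
\[
(\mathcal Tv)_t:=C_0\int_0^t(t-s)^{-\frac12}s^{-\frac12}\,\Gamma_{\kappa(t-s)}*\big\{s^\zeta(\Gamma_{\kappa s}*\nu)\,v_s\big\}\,\dd s.
\]
This inequality is invariant under scaling, so Gronwall's lemma does not apply. We construct supersolutions instead.

(a) Let $\omega_s(x)=s^\zeta\,\Gamma_{2\kappa s}*\nu(x)$. For $\iota\in(0,\frac1{16}]$, $L\ge1$, $x\in\R^d$ and $t_1\in(0,T]$, define
\[
\Lambda_x(t_1,t)=\exp\Big[L\int_{t_1}^t\omega_s(x)^\iota\,\frac{\dd s}s\Big],\qquad\Psi^{x,t_1}_t=\sqrt{\frac{t_1}t}\,\Lambda_x(t_1,t)\,\Gamma_{2\kappa t}(x-\cdot),\quad t\in(0,T].
\]
We claim that $\iota$ and $L$ can be fixed, independently of $x$ and $t_1$, so that
\begin{equation}\label{super}
\mathcal T\Psi^{x,t_1}\le\tfrac12\Psi^{x,t_1}.
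\end{equation}
By \eqref{G1} and \eqref{loc}, with a constant independent of $\iota$,
\[
s^\zeta\,\Gamma_{\kappa s}*\nu(z)\les1\wedge\big(\e^{\frac{|z-x|^2}{\kappa s}}\omega_s(x)\big)\le\e^{\frac{\iota|z-x|^2}{\kappa s}}\omega_s(x)^\iota.
\]
Moreover, $\e^{\iota|z-x|^2/(\kappa s)}\Gamma_{2\kappa s}(x-z)\les\Gamma_{(2+8\iota)\kappa s}(x-z)$, and $(2+8\iota)s+(t-s)\le2t$ for $s\le(1-8\iota)t$. Therefore
\[
\Gamma_{\kappa(t-s)}*\big\{s^\zeta(\Gamma_{\kappa s}*\nu)\,\Gamma_{2\kappa s}(x-\cdot)\big\}\les\Gamma_{2\kappa t}(x-\cdot)\times\begin{cases}\omega_s(x)^\iota,&s\le(1-8\iota)t,\\1,&s<t.\end{cases}
\]
The function $\Lambda_x(t_1,\cdot)$ is increasing, and $\int_0^t\omega_s(x)^\iota\Lambda_x(t_1,s)\frac{\dd s}s\le L^{-1}\Lambda_x(t_1,t)$. Splitting the time integral at $(1-8\iota)t$, we obtain
\[
\mathcal T\Psi^{x,t_1}\le C\big(\iota^{-\frac12}L^{-1}+\iota^{\frac12}\big)\Psi^{x,t_1}
\]
with $C$ independent of $\iota$ and $L$. Taking $\iota$ small and then $L$ large proves \eqref{super}.

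(b) Next we show that $\Lambda_x$ grows slowly; this is where $p>1$ is needed. By H\"older's inequality,
\[
\omega_s(x)^p\les\int\e^{-\frac{|z|^2}{2\kappa s}}\Big(\frac{|z|}{\sqrt s}\Big)^{\frac{d(p-1)}2}\nu(x-z)^p\,\dd z.
\]
Integrating in $s$ gives $\int_0^T\omega_s(x)^p\frac{\dd s}s\les\int\e^{-|z|}\nu(x-z)^p\dd z\les1$. Fix $\varepsilon\in(0,\frac{p-1}2)$ with $\zeta\varepsilon<\frac12$. Since $L\omega^\iota\le\zeta\varepsilon+C\omega^p$ for all $\omega\ge0$,
\begin{equation}\label{slow}
1\le\Lambda_x(s,t)\les(t/s)^{\zeta\varepsilon},\qquad0<s\le t\le T,\ x\in\R^d.
\end{equation}

(c) For a pair $(x,x')$ with $R>0$ let $t_1=R^2\wedge T$. By \eqref{slow}, the integrand in \eqref{Volt} is $\les\Psi_t^{x,t_1}+\Psi_t^{x',t_1}$. By \eqref{HK} and \eqref{slow} we also have $|u_t|\les\int\Psi_t^{x,T}(\mu+\nu)(\dd x)<\infty$, so $\mathcal T^n|u|\to0$ by \eqref{super}. Iterating \eqref{Volt} gives
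\[
|u_t|\les\int_{\{R>0\}}\big(\Psi_t^{x,t_1}+\Psi_t^{x',t_1}\big)\,\dd\pi.
\]
Let $x_*\in\{x,x'\}$. If $t\le t_1$, then $\Psi_t^{x_*,t_1}\le t^{-1}R^2\,\Gamma_{2\kappa t}(x_*-\cdot)$.

Let now $t>t_1$, so that $t_1=R^2$. Put $\nu^*=\sup_{s\le T}\Gamma_{4\kappa s}*\nu$. The Hardy--Littlewood maximal theorem gives $\|\nu^*\|_{\tL^p}\les1$. By \eqref{G1}, $\Gamma_{2\kappa t}(x_*-\cdot)\les\Gamma_{4\kappa t}(x'-\cdot)$, and $\omega_s(x_*)\les s^\zeta\nu^*(x')$ for $s\ge t_1$. Use the last bound while $s^\zeta\nu^*(x')\le1$, and \eqref{slow} afterwards. This gives $\Lambda_{x_*}(t_1,t)\les1+(t^\zeta\nu^*(x'))^\varepsilon$.

Let $g(x')$ be the conditional expectation of $R$ given $x'$ under $\pi$, and let $\chi$ be the sum of the two marginals of $R^2\pi$. Then $\nu(g^2)\le\W_2^2$ and $\chi(\R^d)=2\W_2^2$. We have proved the pointwise bound
\begin{equation}\label{point}
|u_s|\les s^{-\frac12}\,\Gamma_{4\kappa s}*\big\{\big(1+(s^\zeta\nu^*)^\varepsilon\big)g\nu\big\}+s^{-1}\,\Gamma_{4\kappa s}*\chi.
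\end{equation}

(d) Let $\kappa'=(\beta+4)\kappa$. For any positive measure $w$, Minkowski's inequality and a Gaussian integration give $\av{\Gamma_{4\kappa s}*w}_{\kappa s}\les\Gamma_{\kappa's}*w$. Combine this with \eqref{loc} and \eqref{point}, using $F\wedge v\le\sqrt{Fv}$ for the term containing $\chi$. We get $\Delta_t\les I_0+I_\varepsilon+J$, where
\begin{align*}
I_j&=\int_0^t(t-s)^{-\frac12}s^{\zeta(1+j)-1}\,\Gamma_{\kappa's}*\big\{(\nu^*)^jg\nu\big\}\,\dd s,\qquad j\in\{0,\varepsilon\},\\
J&=\int_0^t(t-s)^{-\frac12}\Big(\av{F_s}_{\kappa s}\,s^{\zeta-\frac32}\,\Gamma_{\kappa's}*\chi\Big)^{\frac12}\dd s.
\end{align*}
Take $\vartheta=\frac{1+\delta}2$. The Cauchy--Schwarz inequality, \eqref{K1} and $\nu(\Gamma_{\kappa's}*\chi)\les s^{-\zeta}\W_2^2$ give
\[
\nu(J^2)\les t^{\delta-\vartheta}\int_0^t(t-s)^{-\frac12}s^{\vartheta+\zeta-\frac32}\,\nu(\Gamma_{\kappa's}*\chi)\,\dd s\les t^{\delta-1}\W_2^2.
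\]
To treat $I_j$, note that $2\zeta(1+j)<d$. Splitting at $s=t/2$, we find
\[
\int_0^t(t-s)^{-\frac12}s^{\zeta(1+j)-1}\Gamma_{\kappa's}(z)\,\dd s\les t^{-\frac12}\,|z|^{\frac{d(1+j)}p-d}\,\e^{-|z|}.
\]
Let $\frac1{r_j}=\frac12+\frac{1+2j}{2p}$. Then $r_j>1$ and $\frac1{r_0}+\frac1{r_j}=1+\frac{1+j}p$. Apply the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} to each pair $Q,Q'$ of unit lattice cubes, and then H\"older's inequality. For $f\ge0$ this gives
\begin{align*}
\sqrt t\;\nu(fI_j)&\les\sum_{Q,Q'}\e^{-{\rm dist}(Q,Q')}\|f\nu\|_{L^{r_0}(Q')}\|(\nu^*)^jg\nu\|_{L^{r_j}(Q)}\\
&\les\sum_{Q,Q'}\e^{-{\rm dist}(Q,Q')}\,\nu(1_{Q'}f^2)^{\frac12}\,\nu(1_Qg^2)^{\frac12}\les\nu(f^2)^{\frac12}\,\W_2.
\end{align*}
Hence $\nu(I_j^2)\les t^{-1}\W_2^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\Ent\le\Ent_1$ and $\log(\e^u+v)\le u+v$ for $u,v\ge0$, Theorem \ref{T5} below gives
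\[
\Ent\big(G_t^Z(x,\cdot)\,\big|\,G_t^{Z'}(x',\cdot)\big)\les\frac{|x-x'|^2}t+\Delta_t(x)^2\wedge\Delta_t(x')^2.
\]
Integrate against a $\W_2$-optimal coupling. By joint convexity of the relative entropy,
\[
\Ent(P_t^*\mu|P_t^*\nu)\les t^{-1}\W_2(\mu,\nu)^2+\mu(\Delta_t^2)\wedge\nu(\Delta_t^2).
\]
In case (1), \eqref{H} gives
\begin{equation}\label{Dsup}
\|\Delta_t\|_\infty\les t^{\theta-\frac12}\,\W_q(\mu,\nu).
\end{equation}
This proves the estimate; the particular cases are $q=2$, and $q=2$ with $p=1$. In case (2), apply Lemma \ref{L2}, noting that $\Delta_t$ is unchanged when $\mu$ and $\nu$ are exchanged.
\end{proof}

\section{Estimates on the R\'enyi entropy}

As in \cite{WWY}, let $\W_{c,\e}(\mu,\nu)=\inf_\pi\log\int\e^{c|x-x'|^2}\dd\pi$, the infimum being over all couplings. In \cite[Theorem 4.1]{WWY}, $\Ent_\alpha$ is bounded for some $\alpha>0$ by this cost plus further distances. We obtain all $\alpha>0$, and no further term is needed in the ranges of the table in Section 1.

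\begin{thm}\label{T3}
Let $\alpha>0$. In the setting of Theorem {\rm\ref{T2}(1)} there is $c>0$ such that
\[
\Ent_\alpha(P_t^*\mu|P_t^*\nu)\le\frac1\alpha\,\W_{\frac ct,\e}(\mu,\nu)+c\,t^{2\theta-1}\,\W_q(\mu,\nu)^2,\qquad t\in(0,T].
\]
If $q\le2$, and also in the setting of Theorem {\rm\ref{T2}(2)}, there is $c>0$ such that
\[
\Ent_\alpha(P_t^*\mu|P_t^*\nu)\le\frac1\alpha\,\W_{\frac ct,\e}(\mu,\nu),\qquad t\in(0,T].
\]
\end{thm}

\begin{proof}
The function $(u,v)\mapsto u^{1+\alpha}v^{-\alpha}$ is convex. So Theorem \ref{T5} gives, for every coupling $\pi$,
\[
\e^{\alpha\Ent_\alpha(P_t^*\mu|P_t^*\nu)}\le\int\e^{c|x-x'|^2/t}\,\dd\pi+c\,\big\{\mu(\Delta_t^2)\wedge\nu(\Delta_t^2)\big\}.
\]
The first assertion follows from \eqref{Dsup}. In the remaining cases, \eqref{Dsup} or Lemma \ref{L2} bounds the last term by $Ct^{-1}\int|x-x'|^2\dd\pi$. It is absorbed by the inequality $\e^{cu}+Cu\le\e^{(c+C)u}$, $u\ge0$.
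\end{proof}

\section{Optimality of the exponents}

\begin{thm}\label{T4}
Let $\sigma$ be the identity matrix, and let $K>0$, $\tau\ge0$ and $1\le p\le k\le\infty$. In each of the following cases there is a drift with $|b|\le1$ satisfying \eqref{Lip}, for which \eqref{E0} is weakly well-posed in $\tilde\sP_p$ but $({\rm EC})_p$ fails:
\begin{enumerate}
\item[$(1)$] $p=1$ and $\tau\le\frac{d-1}2$;
\item[$(2)$] $p>1$ and $\tau<\frac d{2p}-\frac12$;
\item[$(3)$] $p>1$ and $\tau\le\frac d4(1+\frac1p)-\frac12$.
\end{enumerate}
In cases $(1)$ and $(2)$ the drift is local.
\end{thm}

\begin{proof}
In cases (1) and (3) we may assume that $\tau$ equals its upper bound, after decreasing $K$. In case (1) let $\nu=\delta_0$. In cases (2) and (3) we necessarily have $d\ge2$, and we set
\[
h_j=2^{-j},\qquad z_j=j^2e_2,\qquad M_j=c_0h_j^{d(1-1/p)},\qquad\sum_{j\ge1}M_j=1,
\]
where $e_1,e_2$ are coordinate vectors. For a finitely supported sequence $\epsilon_j\ge0$ let
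\[
\nu=\sum_jM_j\,\Gamma_{2h_j^2}(\cdot-z_j),\qquad\mu=\sum_jM_j\,\Gamma_{2h_j^2}(\cdot-z_j-\epsilon_je_1).
\]
The summands have equal $L^p$-norms and well separated centres, so these measures are uniformly bounded in $\tL^p$. Also $\W_2(\mu,\nu)^2\le\sum_jM_j\epsilon_j^2$.

In all cases put $\eta_t=\Gamma_{2t}*\nu$. Our drifts vanish along $\eta$, so that $P_t^*\nu=\eta_t$. Let $\rho_t=P_t^*\mu$ and $u_t=\rho_t-\eta_t$. We assume $({\rm EC})_p$ and derive a contradiction. The constants $c,C>0$ below do not depend on $h$, $j$, $n$ or $\epsilon$.

(a) In cases (1) and (2) take
\[
b_t(x,r)=\min\{1,\,Kt^\tau|r-\eta_t(x)|\}\,e_1.
\]
Theorem \ref{T1} gives well-posedness. We perturb $\nu$ at one scale $h$, by an amount $\epsilon\in(0,h]$.
\begin{itemize}
\item In case (1) let $h$ be small, $M=1$, $z=0$, $S=\R^d$ and $\mu=\delta_{\epsilon e_1}$.
\item In case (2) let $j$ be large, $(h,M,z)=(h_j,M_j,z_j)$ and $S=\{|x_2-j^2|\le1\}$. Take $\epsilon_j=\epsilon$ and $\epsilon_i=0$ for $i\ne j$.
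\end{itemize}
The solution can be realized as
\[
X_t=\xi+W_t+(\epsilon1_E+A_t)e_1,\qquad A_t=\int_0^t|b_s(X_s,\rho_s(X_s))|\,\dd s\in[0,t].
\]
Here $\xi$ has law $\nu$, and $E$ is the event, of probability $M$, that $\xi$ comes from the selected component. For $t\in[h^2,2h^2]$ we have
\begin{equation}\label{two}
\int\frac{u_t^2}{\rho_t+\eta_t}\le2\,\Ent(\rho_t|\eta_t)\le\frac{CM\epsilon^2}{h^2},\qquad\int_S|x-z|^2(\rho_t+\eta_t)\le CMh^2.
\end{equation}
For the second bound in case (2), note that the other components contribute $O(\e^{-cj^2})=o(Mh^2)$.

The displacement of $X_t$ from $\xi+W_t$ points along $e_1$, and its length is at least $\epsilon$ on $E$. Hence
\[
\int_{S\cap\{x_1>0\}}u_t\ge\PP\big(E,\ \xi+W_t\in S,\ -\epsilon<\xi^1+W^1_t\le0\big)\ge\frac{cM\epsilon}h.
\]
By \eqref{two} and the Cauchy--Schwarz inequality, $\int_{S\setminus B(z,Rh)}|u_t|\le CM\epsilon/(Rh)$. So for a fixed large $R$, the ball $U=B(z,Rh)$ satisfies $\int_U|u_t|\ge cM\epsilon/h$. By \eqref{HK}, $\rho_t\ge cMh^{-d}$ on $U$. By \eqref{HK} and \eqref{two}, $\int\rho_tu_t^2=O_h(\epsilon^2)$. Since $1\wedge v\ge v-v^2$, we conclude that
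\begin{equation}\label{amp}
\int_{h^2}^{2h^2}\E\big[|b_t(X_t,\rho_t(X_t))|\,1_U(X_t)\big]\,\dd t\ge cM^2h^{2\tau+1-d}\epsilon-O_h(\epsilon^2).
\end{equation}

(b) In case (1) the leading term in \eqref{amp} is $c\epsilon$ for every $h$, and $\mu$ does not depend on $h$. Summing over $n$ disjoint time intervals gives
\[
\int x_1u_T=\epsilon+\E A_T\ge cn\epsilon-O_n(\epsilon^2).
\]
On the other hand, \eqref{EC} and the Cauchy--Schwarz inequality give $\int x_1u_T\le C\epsilon$. Letting $\epsilon\to0$ and then $n\to\infty$ yields a contradiction.

(c) In case (2) let $t=2h^2$. The second coordinate of $X$ is a Brownian motion. So for large $j$ and $s\le t$, on the event $\{X_s\in U\}$ the conditional probability of $\{X_t\in S\}$ given the past is at least $\frac12$. By \eqref{amp},
\[
\int_Sx_1u_t=\E\big[(\epsilon1_E+A_t)1_S(X_t)\big]\ge cM^2h^{2\tau+1-d}\epsilon-O_h(\epsilon^2).
\]
By \eqref{two} the left side is at most $CM\epsilon$. Letting $\epsilon\to0$ gives $h_j^{2\tau+1-d/p}\le C$, which is false for large $j$.

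(d) In case (3) take
\begin{equation}\label{nl}
b_t(\rho)=\min\big\{1,\,Kt^{\tau-\frac d{2k}}\|\rho-\eta_t\|_{\tL^k}\big\}\,e_1.
\end{equation}
Since $p>1$, we have $\tau>\frac d{2p}-\frac12$, and Theorem \ref{T1} gives well-posedness. Now $\rho_t=(\Gamma_{2t}*\mu)(\cdot-A_te_1)$, where $A_t=\int_0^t|b_s(\rho_s)|\dd s$ is deterministic. Let $v_t=\Gamma_{2t}*(\mu-\nu)$. By \eqref{G2},
\[
\|v_t\|_{\tL^k}\le\|u_t\|_{\tL^k}+A_T\|\partial_1\eta_t\|_{\tL^k}\le\|u_t\|_{\tL^k}+CA_T\,t^{-\frac12-\frac d2(\frac1p-\frac1k)}.
\]
As $t^{\tau-\frac12-\frac d{2p}}$ is integrable at $0$, it follows that
\begin{equation}\label{AT}
\int_0^T\min\big\{1,\,Kt^{\tau-\frac d{2k}}\|v_t\|_{\tL^k}\big\}\,\dd t\le CA_T.
\end{equation}
Choose $n$ indices $j$ with $2h_j^2\le T$. Put $\epsilon_j=\epsilon M_j^{-1/2}$ for these and $\epsilon_j=0$ otherwise, so that $\W_2(\mu,\nu)\le\epsilon\sqrt n$. Let $\epsilon$ be small, let $j$ be a chosen index, and let $t\in[h_j^2,2h_j^2]$. On $B(z_j+2h_je_1,h_j)$ all summands of $v_t$ are nonnegative, and the $j$-th is at least $cM_j\epsilon_jh_j^{-d-1}$. So this time interval contributes to \eqref{AT} at least
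\[
c\,h_j^{2\tau+1-d}M_j^{1/2}\epsilon=c\sqrt{c_0}\,\epsilon,
\]
because $2\tau+1=\frac d2(1+\frac1p)$. Thus $A_T\ge cn\epsilon$. By \eqref{EC} and Pinsker's inequality,
\[
C\epsilon\sqrt n\ge\|u_T\|_1\ge\|\eta_T(\cdot+A_Te_1)-\eta_T\|_1-\|v_T\|_1\ge cA_T-C\epsilon\sqrt n.
\]
This is impossible for large $n$.
\end{proof}

\begin{rem}
For $p=1$ the condition in Theorem \ref{T1}(1) is also sharp. Take \eqref{nl} with $\tau=\frac{d-1}2$, $\eta_t=\Gamma_{2t}$ and $K$ large. Then both $W_t$ and $W_t+te_1$ solve \eqref{E0}.
\end{rem}

\section{A refined Harnack inequality}

For singular SDEs whose diffusion coefficient is Sobolev and Dini continuous, Ren \cite[Theorem 2.2]{R23} proved Wang's Harnack inequality for large powers, with the factor $\e^{c+c|x-x'|^2/t}$. We need a factor that tends to $1$ on the diagonal, and we need to compare two drifts. The entropy estimate for two diffusions in \cite{RW} involves the $L^2$-norm in time of the difference of the drifts. The next result uses $\Delta_t$ from \eqref{Delta} instead.

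\begin{thm}\label{T5}
Assume {\bf(A)}; condition \eqref{Lip} is not needed. For every $\alpha>0$ there is $c>0$ such that for all $Z,Z'\in\sZ$, $t\in(0,T]$ and $x,x'\in\R^d$,
\[
\int\frac{G_t^Z(x,y)^{1+\alpha}}{G_t^{Z'}(x',y)^\alpha}\,\dd y\le\e^{c|x-x'|^2/t}+c\,\big\{\Delta_t(x)^2\wedge\Delta_t(x')^2\big\}.
\]
\end{thm}

For $Z=Z'$, H\"older's inequality turns this into $|P_t^Zf(x)|^n\le\e^{c_n|x-x'|^2/t}P_t^Z|f|^n(x')$ for every $n>1$.

The difficulty is that the two Gaussians in \eqref{HK} have different variances. The following lemma shows that the bounds \eqref{HK} improve themselves. It replaces the logarithmic gradient estimate known for smooth coefficients \cite{Sheu}.

\begin{lem}\label{L3}
For every $n>1$, uniformly in $Z,Z'\in\sZ$,
\begin{align}
|DP^Z_{s,t}f|&\les(t-s)^{-\frac12}\big(P^Z_{s,t}|f|^n\big)^{\frac1n},\label{grad}\\
P_t^Z|f|(x)&\les\e^{C|x-x'|^2/t}\big(P_t^{Z'}|f|^n(x')\big)^{\frac1n}.\label{Har}
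\end{align}
\end{lem}

\begin{proof}
Fix $s,t,x,y$ and write $G=G^Z$. For $0<h<t-s$ let
\[
A(h)=\int\Gamma_{2\kappa h}(x-z)\,G_{s+h,t}(z,y)\,\dd z.
\]
With $\vartheta=(6\kappa^2-2)^{-1}\in(0,1)$ we have $\Gamma_{2\kappa h}\les\Gamma_{h/\kappa}^{\vartheta}\Gamma_{3\kappa h}^{1-\vartheta}$. By \eqref{HK} and the Chapman--Kolmogorov equation, for $2h<t-s$,
\[
\int\Gamma_{h/\kappa}(x-z)G_{s+h,t}(z,y)\,\dd z\les G_{s,t}(x,y),\qquad\int\Gamma_{3\kappa h}(x-z)G_{s+h,t}(z,y)\,\dd z\les A(2h).
\]
So H\"older's inequality gives
\[
A(h)\les G_{s,t}(x,y)^\vartheta A(2h)^{1-\vartheta}.
\]
Choose $j$ with $(1-\vartheta)^j\le1-\frac1n$, let $h=2^{-j-1}(t-s)$, and iterate $j$ times. Both $A(\frac{t-s}2)$ and $G_{s,t}(x,y)$ are $\les\Gamma_{2\kappa(t-s)}(x-y)$. Hence
\[
A(h)\les G_{s,t}(x,y)^{\frac1n}\,\Gamma_{2\kappa(t-s)}(x-y)^{1-\frac1n}.
\]
Apply the Chapman--Kolmogorov equation at time $s+h$, together with \eqref{HK} and \eqref{G1}. This gives
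\[
|DG_{s,t}(x,y)|\les h^{-\frac12}A(h),\qquad G_{s,t}(x',y)\les\e^{|x-x'|^2/(\kappa h)}A(h).
\]
Multiply by $|f(y)|$, integrate, and use H\"older's inequality. We obtain \eqref{grad}, and \eqref{Har} for $Z=Z'$. The general case of \eqref{Har} follows by applying this and \eqref{Gir}, each with exponent $\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\xi=G_t^Z(x,\cdot)/G_t^{Z'}(x',\cdot)$. In this proof $\E$ and $\|\cdot\|_j$ refer to the probability measure $G_t^{Z'}(x',y)\dd y$. We have to bound $\E\xi^{1+\alpha}$. By \eqref{Har} and duality,
\begin{equation}\label{xi}
\|\xi\|_j\le C_j\,\e^{C_j|x-x'|^2/t},\qquad1\le j<\infty.
\end{equation}
This proves the theorem when $|x-x'|\ge\sqrt t$.

Let $|x-x'|<\sqrt t$ and $x_*\in\{x,x'\}$. Fix $n\in(2,\beta)$, so that the conjugate exponents satisfy $n'>\beta'$. For bounded $f$ write
\[
\E[(\xi-1)f]=\big\{P_t^Zf(x)-P_t^Zf(x_*)\big\}+\big\{P_t^Zf-P_t^{Z'}f\big\}(x_*)+\big\{P_t^{Z'}f(x_*)-P_t^{Z'}f(x')\big\}.
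\]
Apply \eqref{grad} with exponent $\beta'$ along the segment $[x,x']$, and then \eqref{Har} with exponent $n'/\beta'$. The first and third terms are $\les t^{-1/2}|x-x'|\,\|f\|_{n'}$. By \eqref{Duh}, \eqref{grad}, H\"older's inequality and \eqref{HK}, the second term is
\[
\les\int_0^t(t-s)^{-\frac12}\av{Z_s-Z'_s}_{\kappa s}(x_*)\,\big(P_s^ZP^{Z'}_{s,t}|f|^{\beta'}(x_*)\big)^{\frac1{\beta'}}\dd s.
\]
Now $P_s^ZP_{s,t}^{Z'}=P_t^{Z''}$ for the drift $Z''=1_{[0,s]}Z+1_{(s,t]}Z'\in\sZ$. So \eqref{Har} bounds the last factor by $C\|f\|_{n'}$. By duality,
\[
\|\xi-1\|_n\les t^{-\frac12}|x-x'|+\Delta_t(x_*).
\]
For $v\ge0$ we have $v^{1+\alpha}\le1+(1+\alpha)(v-1)+C(v-1)^2(1+v^\alpha)$. Since $\E\xi=1$, H\"older's inequality and \eqref{xi} give
\[
\E\xi^{1+\alpha}\le1+C\|\xi-1\|_n^2\,\|1+\xi^\alpha\|_{\frac n{n-2}}\le1+\frac{c|x-x'|^2}t+c\,\Delta_t(x_*)^2.\qedhere
\]
\end{proof}

\end{document}
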